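\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Square pegs in a strip, without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the periodic square peg theorem to arbitrary pairs of curves running along a strip of height $H$. On any interval free of inscribed squares, the error in inscribing a square has integral at most $H^2/2$, and this is sharp. Exact squares follow for all recurrent pairs of disjoint curves, including pairs with incommensurable periods. The same holds for every isosceles trapezoid.
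\end{abstract}

\maketitle

\section{Introduction}

As a model for the Toeplitz square peg problem, Tao \cite{tao} conjectured that two disjoint planar curves with a common period inscribe a square. Hugelmeyer \cite{hug} proved this with Floer homology, following the symplectic approach of Greene and Lobb \cite{rect}. Naseri Sadr \cite{trap} extended the theorem to isosceles trapezoids, and found two inscriptions per period for generic smooth curves. Tao's conjecture on four periodic curves has since been proved by Naseri Sadr \cite{four} and by Valerio \cite{val}. All of these results assume a common period. Here we treat two curves with no assumption of periodicity or regularity.

A \emph{track} is a closed connected subset of a horizontal strip in $\C$ whose projection to $\R$ is onto. A \emph{curve} is a track that is the image of a proper continuous embedding of $\R$. Fix $a,b>0$, and let $Q$ be the quadrilateral with vertices $\pm a$ and $i\pm b$. Every isosceles trapezoid is similar to such a $Q$, and $a=b=1/2$ gives the square. An \emph{inscription} of $Q$ in a pair of tracks $(A,B)$ is a pair $(m,v)\in\C^2$ with
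$$m\pm av\in A,\qquad m+iv\pm bv\in B.$$
Its \emph{position} is $\Re m$. If $A$ and $B$ are disjoint then $v\neq0$, so these four points form a similar copy of $Q$. A \emph{limit} of $(A,B)$ is a limit of translates $(A-t_n,B-t_n)$, with $t_n\in\R$ and $|t_n|\to\infty$, in the sense of Kuratowski convergence of closed sets. A pair is \emph{recurrent} if it is one of its own limits.

\begin{thm}\label{peg}
Let $A$ and $B$ be disjoint tracks. Either $(A,B)$ has infinitely many inscriptions of $Q$, or every limit of $(A,B)$ has an inscription of $Q$ at every position. In particular, a recurrent pair inscribes every isosceles trapezoid infinitely often.
\end{thm}

Two periodic curves form a recurrent pair whatever the ratio of their periods, and so do the graphs of two almost periodic functions.

Theorem \ref{peg} comes from a sharp inequality, which is our main result. A \emph{configuration} at position $x$ is a triple $(m,v,\xi)\in\C^2\times\R$ with $\Re m=x$ and
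$$m\pm a(v-i\xi)\in A,\qquad m+iv\pm bv\in B.$$
This is a copy of $Q$ with two vertices on $B$, whose other two vertices land on $A$ after opposite vertical displacements of size $a|\xi|$. The \emph{defect} $\delta(x)$ is the least value of $|\xi|$ among configurations at position $x$. It vanishes exactly at the positions of inscriptions.

\begin{thm}\label{main}
Let $A$ and $B$ be tracks in a horizontal strip of height $H$. If no inscription of $Q$ has its position in the interval $I\subseteq\R$, then
$$\int_I\delta(x)\,dx\le\frac{H^2}{2}.$$
For every $Q$ and $H>0$, equality holds with $I=\R$ for some pair of disjoint smooth curves.
\end{thm}

Thus any interval $I$ contains the positions of at least $2H^{-2}\int_I\delta-1$ inscriptions.

The method has two further consequences. Let $N(x)$ be the number of points of $A\cup B$ with real part $x$.

\begin{thm}\label{ends}
Let $A$ and $B$ be disjoint curves with horizontal asymptotes at both ends, and let $w_\pm\ge0$ be the distance between their asymptotes at $\pm\infty$. Suppose that $\int_{R\le|x|\le2R}N(x)\,dx=O(R)$ as $R\to\infty$. If $(A,B)$ has no inscription of $Q$, then
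$$0<\int_\R\delta(x)\,dx\le\frac{|w_+^2-w_-^2|}{2}.$$
In particular, if $w_+=w_-$ then the pair inscribes every isosceles trapezoid. For any $w_+\ne w_-$, there is such a pair with no inscription of $Q$ which attains the upper bound.
\end{thm}

\begin{thm}\label{two}
Let $A$ and $B$ be disjoint curves with a common period $L$, and suppose that $\int_0^LN(x)\,dx<\infty$. Then $(A,B)$ has at least two inscriptions of $Q$ modulo $L$, and this number is optimal.
\end{thm}

The hypotheses on $N$ hold for graphs of arbitrary continuous functions, and for rectifiable curves whose length grows linearly. The one in Theorem \ref{ends} places no restriction on any compact part of the curves. We do not know whether these two hypotheses can be dropped. Theorem \ref{two} removes genericity and smoothness from the count in \cite{trap}. Theorem \ref{ends} may be compared with Schwartz's observation \cite[\S2.4]{sch} that a square can slide all the way between two curves with straight parallel ends only if the two end widths agree.

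Our main tool is a function $S$ which extends Tao's conserved integral \cite{tao} from Lipschitz graphs to all smooth curves, by means of generating functions. Tao credits a similar integral to Karasev, and its version for trapezoids to Matschke. The critical points of $S$ play the role of the Lagrangian intersections in \cite{hug}. The idea of following a spectral invariant while the quadrilateral collapses comes from Greene and Lobb \cite{floer}, and our control of $\int y\,dx$ in Theorems \ref{ends} and \ref{two} is in the spirit of \cite{floer} and of Asano and Ike \cite{ai}. We will trap the difference of the two minimax values of $S$ between $\int_I\delta$ and $H^2/2$.

\section{The symplectic setup}

Call a smooth function $S(x,\zeta)$ on $(\R/L\Z)\times\R^n$ \emph{admissible} if there is a nondegenerate quadratic form $E(\zeta)$ such that $S-E$ and its gradient are bounded. Let $d$ be the index of $E$. For large $T$, the mod $2$ homology of the pair $(\{S\le T\},\{S\le-T\})$ has one generator in degree $d$ and one in degree $d+1$. Let $c_-(S)$ and $c_+(S)$ be the infima of the levels $\lambda$ for which these respective generators come from $(\{S\le\lambda\},\{S\le-T\})$. The same construction on the fiber over $x$ gives a single number $c(S,x)$.

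For fixed $E$, these numbers are monotone in $S$ and commute with adding constants, so they are continuous in the uniform norm. Composing $S$ with a compactly supported isotopy does not change $c_\pm(S)$. We use three standard facts from Viterbo \cite[\S\S2--3]{vit}.
\begin{enumerate}
\item[(V1)] The numbers $c_\pm(S)$ are critical values of $S$.
\item[(V2)] $c_-(S)\le c(S,x)\le c_+(S)$ for every $x$.
\item[(V3)] If $S(x,\zeta',\zeta'')=S'(x,\zeta')+S''(x,\zeta'')$ with $S'$ and $S''$ admissible, then
$$c_-(S)\ge c_-(S')+c_-(S''),\qquad c_+(S)\le c_+(S')+c_+(S'').$$
\end{enumerate}
The inequalities for $c_-$ come from the inclusion of a fiber and from the product inequality. Those for $c_+$ follow by the dualities $c_+(S)=-c_-(-S)$ and $c(S,x)=-c(-S,x)$.

One may always arrange that $S=E$ outside a compact set. Let $\chi$ be a compactly supported cutoff equal to $1$ on the unit ball. For large $\rho$, all functions on the line segment from $S$ to $E+\chi(\zeta/\rho)(S-E)$ have their critical points in $|\zeta|<\rho$, where they agree with $S$. By (V1), continuity and Sard's theorem, $c_\pm$ are constant along this segment.

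\begin{lem}\label{deform}
Let $S_t$, $0\le t\le1$, be a smooth family of admissible functions, with the same $E$ and with uniform bounds. Let $U\ge0$ be continuous, and suppose that $0\le\partial_tS_t\le U(t)$ at every critical point of $S_t$. Then
$$0\le c_\pm(S_1)-c_\pm(S_0)\le\int_0^1U(t)\,dt.$$
\end{lem}

\begin{proof}
We may assume that $S_t=E$ outside a fixed compact set. Given $\eta>0$, the set of $(t,x,\zeta)$ where $\partial_tS_t\notin(-\eta,U(t)+\eta)$ is compact, and $\nabla S_t\neq0$ on it. Choose a smooth compactly supported function $\psi(t,x,\zeta)\in[0,1]$ which equals $1$ on this set and vanishes near the zeros of $\nabla S_t$. The flow $\phi_t$ of the vector field $-\psi\,(\partial_tS_t)\nabla S_t/|\nabla S_t|^2$ satisfies
$$\frac{d}{dt}(S_t\circ\phi_t)=\big((1-\psi)\,\partial_tS_t\big)\circ\phi_t\in[-\eta,U(t)+\eta].$$
Hence $S_0-\eta\le S_1\circ\phi_1\le S_0+\int_0^1U+\eta$. Apply $c_\pm$ and let $\eta\to0$.
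\end{proof}

For the rest of this section, $A$ and $B$ are smoothly embedded curves with a common period $L$. They may intersect each other. Identify $\C/L\Z$ with $T^*(\R/L\Z)$, and let $\bar y_A$ be $1/L$ times the integral of $y\,dx$ over a period of $A$. The circle $(A-i\bar y_A)/L\Z$ is Hamiltonian isotopic to the zero section, since any smooth isotopy between them can be made exact by vertical translations. By Sikorav's theorem \cite{sik,bru}, such a circle has a generating function quadratic at infinity.

We therefore have a function $F(x,\zeta)$ on $\R\times\R^n$ such that $F-\bar y_Ax$ is admissible, $0$ is a regular value of $\partial_\zeta F$, and
\begin{equation}\label{gen}
(x,\zeta)\mapsto x+i\,\partial_xF(x,\zeta)\quad\text{maps $\{\partial_\zeta F=0\}$ diffeomorphically onto $A$.}
\end{equation}
Choose $G$ in the same way for $B$. For $t\in[0,1]$ and real variables $x,p,q$, put
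$$x_1=x-tap,\qquad x_2=x+tap,\qquad x_3=x-q+tbp,\qquad x_4=x-q-tbp,$$
and define
$$S_t(x;p,q,\zeta_1,\dots,\zeta_4)=\frac{G(x_3,\zeta_3)-G(x_4,\zeta_4)}{2b}-\frac{F(x_2,\zeta_2)-F(x_1,\zeta_1)}{2a}+\frac{q^2-p^2}{2}.$$
This function is $L$-periodic in $x$. The linear parts of $F$ and $G$ contribute the term $t(\bar y_B-\bar y_A)p$. Using $p-t(\bar y_B-\bar y_A)$ as a coordinate in place of $p$ completes the square and makes $S_t$ admissible, with a fixed quadratic form and uniform bounds. This change affects neither the critical values nor the value of $\partial_tS_t$ at a critical point, so we continue to compute with $p$. We write $S=S_1$.

Let $y_j=\partial_xF(x_j,\zeta_j)$ for $j=1,2$ and $y_j=\partial_xG(x_j,\zeta_j)$ for $j=3,4$, and let $z_j=x_j+iy_j$. Where the derivatives of $S_t$ in the $\zeta_j$ vanish, we have $z_1,z_2\in A$ and $z_3,z_4\in B$. With $D=(y_3+y_4-y_1-y_2)/2$, the other derivatives are
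\begin{equation}\label{der}
\partial_pS_t=tD-p,\quad\ \partial_qS_t=q-\frac{y_3-y_4}{2b},\quad\ \partial_xS_t=\frac{y_3-y_4}{2b}-\frac{y_2-y_1}{2a},\quad\ \partial_tS_t=pD.
\end{equation}

\begin{lem}\label{crit}
At a point where the derivatives of $S$ in $p$, $q$ and the $\zeta_j$ vanish, the triple
$$(m,v,\xi)=\big(\tfrac12(z_1+z_2),\ p+iq,\ \partial_xS\big)$$
is a configuration at position $x$, whose four points are the $z_j$. Moreover,
\begin{equation}\label{action}
S=\frac1{2b}\int_{z_4}^{z_3}y\,dx-\frac1{2a}\int_{z_1}^{z_2}y\,dx+\frac{q^2-p^2}{2},
\end{equation}
where the integrals are taken along $B$ and $A$. In particular, each critical point of $S$ gives an inscription.
\end{lem}

\begin{proof}
By (\ref{der}), we have $D=p$, $y_3-y_4=2bq$ and $y_2-y_1=2a(q-\xi)$. Therefore $\frac12(z_3+z_4)=m+iv$, $z_3-z_4=2bv$ and $z_2-z_1=2a(v-i\xi)$. Formula (\ref{action}) holds because $dF=y\,dx$ on $\{\partial_\zeta F=0\}$, and likewise for $G$.
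\end{proof}

The next bound is independent of the period $L$, and this is what allows us to dispense with periodicity.

\begin{lem}\label{upper}
If $A$ and $B$ lie in a horizontal strip of height $H$, then $0\le c_-(S)\le c_+(S)\le H^2/2$.
\end{lem}

\begin{proof}
The function $S_0$ is the sum, as in (V3), of
$$S'=\frac{G(x-q,\zeta_3)-G(x-q,\zeta_4)}{2b}+\frac{q^2-p^2}{2}\qquad\text{and}\qquad S''=\frac{F(x,\zeta_1)-F(x,\zeta_2)}{2a}.$$
At a critical point of $S''$ we have $y_1=y_2$, so $\zeta_1=\zeta_2$ by (\ref{gen}), and $S''=0$. At a critical point of $S'$ we similarly have $y_3=y_4$ and $\zeta_3=\zeta_4$. Then $p=q=0$, so $S'=0$. Thus $c_\pm(S')=c_\pm(S'')=0$ by (V1), and $c_\pm(S_0)=0$ by (V2) and (V3).

At a critical point of $S_t$, the equations (\ref{der}) give $\partial_tS_t=tD^2$. Also $|D|\le H$, since the $z_j$ lie in the strip. Now apply Lemma \ref{deform} with $U(t)=tH^2$.
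\end{proof}

For any pair of tracks, a \emph{test function} on a compact interval $I$ is a smooth function $k:\R\to\R$, supported in $I$, with $|k'|<\delta$ on $I$.

\begin{lem}\label{lower}
If $k$ is a test function for $(A,B)$ on an interval $I$ of length less than $L$, then
$$2\max k\le c_+(S)-c_-(S).$$
\end{lem}

\begin{proof}
Regard $k$ as a function on $\R/L\Z$, and let $|s|\le1$. By Lemma \ref{crit}, a critical point of $S+sk$ gives a configuration at its position $x$ with $\xi=-sk'(x)$. This is impossible for $x\in I$, so $k$ vanishes at every critical point of $S+sk$. Lemma \ref{deform} with $U=0$ shows that $S+k$ and $S-k$ have the same values of $c_\pm$ as $S$. By (V2), for every $x$,
$$c_+(S)=c_+(S+k)\ge c(S,x)+k(x),\qquad c_-(S)=c_-(S-k)\le c(S,x)-k(x).$$
Subtracting gives the result.
\end{proof}

\section{Proving the theorems}

Now let $A$ and $B$ be arbitrary tracks in a strip of height $H$. Taking imaginary parts, we see that every configuration has $m$ in the strip and satisfies
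\begin{equation}\label{bounds}
|\Re v|\le H,\qquad|\Im v|\le\frac{H}{2b},\qquad|\Im v-\xi|\le\frac{H}{2a}.
\end{equation}
So the configurations with position in a compact interval form a compact set. It follows that the least value defining $\delta(x)$ is attained, and that $\delta$ is lower semicontinuous. (We put $\delta(x)=\infty$ if there is no configuration at $x$.)

All approximating curves below will lie in a common strip of height $H+2$. Set $C=(a+b+1/b)(H+2)$. By (\ref{bounds}), the four points of any of their configurations have real parts at distance less than $C$ from its position. Let $A_\eps$ and $B_\eps$ denote the closed $\eps$-neighborhoods of $A$ and $B$.

\begin{lem}\label{test}
Suppose that $\delta>0$ on a compact interval $I$. Then $\int_I\delta\le\sup_k 2\max k$, where $k$ runs over the test functions on $I$. Each such $k$ is also a test function on $I$ for $(A_\eps,B_\eps)$ once $\eps$ is small enough.
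\end{lem}

\begin{proof}
By lower semicontinuity, $\int_I\delta$ is the supremum of $\int_Ih$ over continuous $h$ with $0\le h<\delta$. Given $h$, cut $I$ into two intervals that each carry half of $\int_Ih$. Choose smooth functions $h_1$ and $h_2$ between $0$ and $h$, supported in the left and right interval respectively, with equal integrals as close as we like to $\frac12\int_Ih$. Then $k(x)=\int_{-\infty}^x(h_1-h_2)$ is a test function with maximum $\int h_1$.

If the second claim failed, there would be configurations for $(A_{1/n},B_{1/n})$ at positions $x_n\in I$ with $|\xi_n|\le|k'(x_n)|$. A subsequence would converge to a configuration for $(A,B)$ at some $x\in I$ with $|\xi|\le|k'(x)|<\delta(x)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By monotone convergence, we may assume that $I$ is compact. Let $k$ be a test function on $I$, and let $\eps<1$ be small enough for Lemma \ref{test}. Choose $R$ with $I\subset[-R+C,R-C]$.

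The open $\eps$-neighborhood of $A$ is connected, so it contains a simple polygonal arc from the line $x=-R$ to the line $x=R$ which otherwise lies strictly between them. Join the translates of this arc by multiples of $L=2R+1$ with straight segments, and round the corners. This gives a smoothly embedded $L$-periodic curve $\hat A$ whose part over $[-R,R]$ lies in $A_\eps$. Construct $\hat B$ in the same way.

Every configuration for $(\hat A,\hat B)$ with position in $I$ is one for $(A_\eps,B_\eps)$, so $k$ is a test function for $(\hat A,\hat B)$. Both curves lie in a strip of height $H+2\eps$, so Lemmas \ref{upper} and \ref{lower} give $2\max k\le(H+2\eps)^2/2$. Let $\eps\to0$ and take the supremum over $k$. By Lemma \ref{test}, this proves the inequality.

For sharpness, let $A=\R$ and let $B$ be the graph of a bounded smooth function $g>0$. A configuration at $x$ has $m=x$, $v=p+iq$ and $\xi=q$, where
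\begin{equation}\label{fixed}
p=\frac{g(x-q+bp)+g(x-q-bp)}{2},\qquad q=\frac{g(x-q+bp)-g(x-q-bp)}{2b}.
\end{equation}
If $\sup|g'|$ is small, the right-hand sides define a contraction of $\R^2$. So there is a unique solution $(p(x),q(x))$, and it is smooth and bounded. Take $g'>0$, with limits $w_\pm$ at $\pm\infty$, where $0\le w_-<w_+$. Then $p>0$, and hence $\delta=q>0$, so there is no inscription. By (\ref{fixed}), the function
$$\sigma(x)=\frac1{2b}\int_{x-q-bp}^{x-q+bp}g(s)\,ds+\frac{q^2-p^2}{2}$$
has derivative $q$. As $x\to\pm\infty$ we have $(p,q)\to(w_\pm,0)$, so $\sigma\to w_\pm^2/2$. Therefore
\begin{equation}\label{equality}
\int_\R\delta=\frac{w_+^2-w_-^2}{2}.
\end{equation}
Taking $w_-=0$ and $w_+=H$ gives equality in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{peg}]
Suppose that there are only finitely many inscriptions. By Theorem \ref{main}, $\delta$ is integrable on $\R$. Let $(A-t_n,B-t_n)\to(A',B')$ with $|t_n|\to\infty$, and fix $x\in\R$. The integral of $\delta$ over $[x+t_n-1,x+t_n+1]$ tends to $0$, so there are $x_n\to x$ with $\delta(x_n+t_n)\to0$. Translate the corresponding configurations by $-t_n$. By (\ref{bounds}) a subsequence converges, and its limit is an inscription in $(A',B')$ at position $x$.

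If $(A,B)$ is one of its own limits, then both alternatives give infinitely many inscriptions.
\end{proof}

For the last two theorems we replace Lemma \ref{upper} with a direct estimate of the critical values.

\begin{proof}[Proof of Theorem \ref{ends}]
The final assertion follows from (\ref{equality}) and its mirror image. For the inequality, suppose that $\delta>0$ everywhere, so that $\int_\R\delta>0$. Let $k$ be a test function on a compact interval $I$. By Lemma \ref{test}, it is enough to show that $2\max k\le|w_+^2-w_-^2|/2$.

Let $\alpha_\pm$ and $\beta_\pm$ be the heights of the asymptotes of $A$ and $B$. The numbers $\beta_+-\alpha_+$ and $\beta_--\alpha_-$ cannot have opposite signs, because $B$ lies on one side of $A$. Fix $K$ with $\int_{R\le|x|\le2R}N\le KR$ for all large $R$. Given $0<\eta<1$, choose such an $R>8C(K+1)$ for which $I\subset[-R,R]$ and both curves are within $\eta$ of their asymptotes where $|x|\ge R-1$. Since $\delta>0$, the function $k$ is also a test function on $[-2R,2R]$. Choose $\eps<\eta$ small enough for Lemma \ref{test} on this larger interval.

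We first cut the curves at suitable places. Inscribe in $A$ a polygonal path from $\{x<-2R\}$ to $\{x>2R\}$, fine enough to lie in $A_{\eps/2}$, and extract from it a simple arc with the same endpoints. Do the same for $B$. By the intermediate value theorem, the two arcs together meet the vertical line at $x$ at most $N(x)$ times, for all but finitely many $x$. So their total horizontal variation $\int|dx|$ in the region $R\le|x|\le2R$ is at most $KR$.

For each $r=2R-2Cj$, where $j$ is an integer with $0\le j<R/(4C)$, consider on each arc the piece between its first visits to $x=r-2C$ and to $x=r$. Pieces for different $j$ do not overlap. So for some such $r$, the two pieces have horizontal variation at most $4CK$ in the region above. They end at $x=r>3R/2$, so they cannot reach $x=R$. Hence their full horizontal variation is at most $4CK$, and they lie within $2\eta$ of the asymptotes. Discard what comes after these pieces. Every remaining point with $x\ge r-2C$ lies on one of them.

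Running the remaining arcs backwards, we cut them in the same way at a line $x=-r'$, with $3R/2<r'\le2R$. Now join their translates by multiples of $L$ with straight segments, and round the corners very slightly. We take $L$ so large that the segments have horizontal extent greater than $2C$ and slopes of absolute value less than $\eta$. Let $\hat A$ and $\hat B$ be the resulting periodic curves, and let $S$ be their function from Section 2.

A configuration for $(\hat A,\hat B)$ with position in $[-r'+C,r-C]$ is one for $(A_\eps,B_\eps)$. Thus $k$ is a test function for $(\hat A,\hat B)$ on this interval, and no inscription has its position there. Modulo $L$, a critical point of $S$ therefore has position in $(r-C,L-r'+C)$. Its four vertices lie on the joining segments or on the adjacent pieces selected above.

It follows that the two arcs of integration in (\ref{action}) have horizontal variation $O(1)$. Their heights are $\alpha+O(\eta)$ on $\hat A$ and $\beta+O(\eta)$ on $\hat B$, where $(\alpha,\beta)$ is a convex combination of $(\alpha_+,\beta_+)$ and $(\alpha_-,\beta_-)$ depending on the critical point. The implied constants depend only on $a,b,H,K$. We get $p=\beta-\alpha+O(\eta)$ and $q=O(\eta)$, so the critical value is
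$$(\beta-\alpha)p+\frac{q^2-p^2}{2}+O(\eta)=\frac{(\beta-\alpha)^2}{2}+O(\eta).$$
Since $|\beta-\alpha|$ lies between $w_-$ and $w_+$, Lemma \ref{lower} and (V1) give
$$2\max k\le c_+(S)-c_-(S)\le\frac{|w_+^2-w_-^2|}{2}+O(\eta).$$
Letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Theorem \ref{peg} there is an inscription. Suppose that it is unique modulo $L$. Then Lemma \ref{test} provides a test function $k$ with $\max k>0$ on an interval of length less than $L$.

A Jordan curve in a Riemannian manifold has simple inscribed geodesic polygons of arbitrarily small mesh \cite{bg}. Apply this in $\C/L\Z$ and round the corners. We obtain smoothly embedded $L$-periodic curves $\hat A_n$ and $\hat B_n$, whose parametrizations converge uniformly to those of $A$ and $B$, and whose horizontal variation per period is at most $\int_0^LN+1$. Let $S^{(n)}$ be their function from Section 2. By Lemmas \ref{lower} and \ref{test}, for large $n$ we have
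$$c_+(S^{(n)})-c_-(S^{(n)})\ge2\max k>0.$$

Choose critical points with the values $c_+(S^{(n)})$ and $c_-(S^{(n)})$. After translation by multiples of $L$, both of the corresponding inscriptions converge to the given inscription in $(A,B)$, by (\ref{bounds}) and uniqueness. Since $A$ and $B$ are properly embedded, corresponding vertices of these two inscriptions are joined by arcs of $\hat A_n$ or $\hat B_n$ whose diameters tend to $0$. These arcs have bounded horizontal variation. Writing $y_0$ for the height of a point on such an arc, we see that
$$\int y\,dx=\int(y-y_0)\,dx+y_0\int dx\to0$$
along it. Formula (\ref{action}) now gives $c_+(S^{(n)})-c_-(S^{(n)})\to0$, a contradiction.

For optimality, let $A=\R$ and let $B$ be the graph of $g(x)=1+\eps\sin(x/b)$, with $\eps$ small. The unique solution of (\ref{fixed}) has $|p-1|\le\eps$, and it has $q=0$ exactly when $\cos(x/b)=0$. So there are exactly two inscriptions per period.
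\end{proof}

\end{document}
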